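\documentclass[aps,prx]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Universal decay of correlations at the transition to anomalous
dynamics in simple random maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choosing at random between the doubling map and a contraction by one half
defines the Pelikan map. It becomes anomalous when the probability $p$ of
doubling reaches $1/2$. Yan et al.\ calculated its position autocorrelation
function at the first three time steps, and asked for a formula valid at all
times and for a proof of the decay at the transition. We give both, and we
prove the decay law for all random maps $x\mapsto ax \bmod 1$ with independent,
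identically distributed slopes that are bounded away from zero and infinity. No
Markov partition is needed. At zero Lyapunov exponent $\lambda$, correlations
decay in time $k$ like $k^{-1/2}$, with an explicit constant. For small
$\lambda>0$, the covariance divided by the squared mean equals
$\Gamma(-1/2,\gamma k)/(4\sqrt{\pi})$, where $\gamma$ is a large deviation rate
of the slopes. The relative error is $O(k^{-1/2}+\lambda)$, uniformly in time
and in the distribution of the slopes. For the Pelikan map, our exact formula
shows a second change in the type of decay at $p=4/5$.
\end{abstract}

\maketitle

\begin{quotation}
{\bf When stretching and shrinking alternate at random and nearly balance, an
orbit rests near a fixed point for long periods between irregular bursts. The
system then loses memory slowly. We prove that, for a large family of maps,
this loss of memory follows a single curve. The curve starts as a power law and
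ends in an exponential decay, and the details of the map only set the unit of
time. For the best known member of the family we calculate the memory exactly.}
\end{quotation}

\section{Introduction}

In a random dynamical system the rule that advances the state is itself drawn
at random \cite{Arn98}. If the rules share a fixed point, which some attract to
and others repel from, the system undergoes a transition when the Lyapunov
exponent of that point changes sign. The accompanying dynamics is known as
on-off intermittency \cite{Pik84,FuYa85,HPH94}. It is usually explained by
viewing the logarithm of the distance to the fixed point as a random walk.
Scaling laws for power spectra have been derived in this spirit from stochastic
models, from specially constructed solvable maps and from continuous time
random walks \cite{VAOS96,MiHa98,Miy00}. To prove such a law for a given map,
one must also control the reinjection after each burst, which in general
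remembers the past.

A minimal example is due to Pelikan \cite{Pel84}. It applies $2x\bmod 1$ with
probability $p$ and $x/2$ otherwise. Yan, Majumdar, Ruffo, Sato, Beck and
Klages \cite{Yan24} studied its transition at $p=1/2$. They obtained the
autocorrelation function $\langle x_kx_0\rangle$ exactly for $k\le3$. For larger
$k$, their simulations and an approximation that treats the two maps as
commuting indicated a change from exponential to power law decay. As their most
important open question they named an exact expression for all times at the
transition, or a proof of the long-time decay. They also expected the scenario
to occur in other systems.

Monthus \cite{Mon24} has since solved the Markov chain that the Pelikan map
induces on the dyadic intervals, including its long-time behaviour at $p=1/2$,
and has represented orbits by a reflected random walk. Quasi-stationary
distributions \cite{BrKl26} and large deviations \cite{THGP26} have also been
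studied. The Markov chain description depends on the special slopes $2$ and
$1/2$. For arbitrary slopes, Suzuki \cite{Suz23} extended Parry's formula
\cite{Par60} for the invariant density; see also Ref.~\cite{KaMa18}. He assumes
that the mean inverse slope is less than one, which excludes a neighbourhood of
the transition. For related random maps there are results on $\sigma$-finite
invariant measures \cite{InTo23} and limit laws for occupation times
\cite{HaYa21,NNTY22}, which do not determine correlations at a given time.
Near-critical renewal measures for random matrix products are studied in
Ref.~\cite{CLR26}. Takahasi and Tsujii \cite{TaTs24} proved polynomial mixing
at zero central exponent for the volume-preserving heterochaos baker maps.

Here we determine the decay of correlations across the transition for arbitrary
slopes. Our main results are Theorem~\ref{th:relax}, which treats general
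observables on both sides of the transition and at the critical point, and its
application to the autocorrelation function, Theorem~\ref{th:univ}. The scaling
function that appears is the one that the random walk picture suggests. What is
new is the proof that it governs the actual maps, with a relative error that
stays small for arbitrarily long times. Theorem~\ref{th:exact} gives the exact
autocorrelation function of the Pelikan map for all $k$ and all $p\ge1/2$. We
are not aware of earlier versions of these three results.

Section~\ref{sec:map} introduces the maps, their invariant density and the
general relaxation law. Section~\ref{sec:acf} treats the autocorrelation
function, and Sec.~\ref{sec:out} lists what remains open. The proofs are given
in the appendices.

\section{Transition to intermittency for arbitrary slopes}\label{sec:map}

\subsection{The random map}

Let $a,a_1,a_2,\dots$ be independent, identically distributed positive slopes,
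and let
\begin{equation}
x_n=a_nx_{n-1} \bmod 1,\qquad x_0\in(0,1].
\label{map}
\end{equation}
We let ``mod 1'' take values in $(0,1]$, so that $u\bmod1=u-m(u)$ with
$m(u)=\lceil u\rceil-1$. This changes each map at finitely many points only.
The average over the slopes is denoted by $\E$. We write
$S_n=\ln(a_1\cdots a_n)$ and
\begin{equation}
\lambda=\E\ln a,\qquad \sigma^2=\operatorname{Var}(\ln a),\qquad
r=e^{-\gamma}=\inf_{\alpha\in\mathbb{R}}\E a^{-\alpha}.
\end{equation}
Thus $\lambda$ is the Lyapunov exponent, and $\gamma$ is the large deviation
rate of $S_n/n$ at zero. Our only assumption is that, for some constant $B$,
\begin{equation}
|\ln a|\le B,\qquad \sigma\ge 1/B.
\label{ass}
\end{equation}
For small $\lambda$ one has $\gamma=\lambda^2/(2\sigma^2)+O(|\lambda|^3)$.

The family of Ref.~\cite{Yan24} has $a=s_1>1$ with probability $p$ and
$a=s_2<1$ with probability $q=1-p$. In this case
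\begin{equation}
p_c=\frac{\ln(1/s_2)}{\ln(s_1/s_2)},\qquad
\lambda=(p-p_c)\ln\frac{s_1}{s_2},\qquad
\gamma=p_c\ln\frac{p_c}{p}+(1-p_c)\ln\frac{1-p_c}{q}.
\end{equation}
The Pelikan map has $s_1=1/s_2=2$, $p_c=1/2$ and $r=2\sqrt{pq}$.

We study the correlations
\begin{equation}
M_k=\int_0^1 f(x_0)\,\E g(x_k)\,dx_0
\end{equation}
between an initial weight $f$ and an observable $g$. Integrals without limits
are over $(0,1]$.

\subsection{Invariant density}

Let $t_n$ be the random orbit of $t_0=1$, and define
\begin{equation}
\phi(x)=\sum_{n\ge0}\E\big[e^{-S_n}\mathbf{1}_{\{x\le t_n\}}\big].
\label{phi}
\end{equation}
This function is non-increasing, and $\phi\ge1$. It is Suzuki's series
\cite{Suz23}, which he showed to be invariant when $\E a^{-1}<1$. For the
Pelikan map that condition reads $p>2/3$. We need the series down to
$\lambda=0$.

\begin{proposition}\label{pr:den}
For $\lambda\ge0$, $\phi$ is an invariant density of the map \eqref{map}.

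(i) If $\lambda>0$, then $Q=\int\phi$ is finite. For $f$ of bounded variation
and bounded $g$, $M_k$ converges exponentially fast to
$Q^{-1}\int f\int g\phi$.

(ii) If $\lambda=0$, then $\int_\epsilon^1\phi\sim Q\ln(1/\epsilon)$ as
$\epsilon\to0$, for some $0<Q<\infty$.
\end{proposition}

The proof is in Apps.~\ref{app:ren} and \ref{app:main}. In both cases we put
$\rho=\phi/Q$, and $\langle\cdots\rangle$ denotes the average over the slopes
combined with integration against $\rho(x_0)\,dx_0$. For $\lambda>0$, part (i)
implies that $\rho$ is the only invariant probability density. For $\lambda=0$
it is an infinite invariant density, scaled so that its mass diverges at the
origin like that of $1/x$.

\subsection{Ergodic properties}

Fix $0<\eta\le1/2$. We consider measurable observables with $|g(x)|\le x^\eta$.
Up to a constant factor and the choice of $\eta$, this covers all H\"older
functions once their value at the fixed point is subtracted. The initial
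weights are of the form
\begin{equation}
f(x)=\nu([x,1]),\qquad \|f\|_\eta=\int t^{1-\eta}\,|\nu|(dt)<\infty,
\end{equation}
where $\nu$ is a locally finite signed measure on $(0,1]$. This covers all
functions of bounded variation. For $k\ge1$ put
\begin{equation}
G_k=\frac{1}{2\sqrt\pi}\int_k^\infty u^{-3/2}e^{-\gamma u}\,du,\qquad
\varepsilon_k=k^{-1/2}+|\lambda|.
\end{equation}

\begin{theorem}\label{th:relax}
There are $\delta,C>0$, depending only on $B$ and $\eta$, with the following
property. For every slope distribution satisfying Eq.~\eqref{ass} and
$|\lambda|\le\delta$, we have $\int x^\eta\phi\le C$, and there is
$\kappa\in[1/C,C]$ such that
\begin{equation}
\Big|M_k-M_\infty-\kappa\,G_k\int f\int g\phi\,\Big|
\le C\,\|f\|_\eta\,\varepsilon_k\,G_k
\label{relax}
\end{equation}
for all $k\ge1$ and all $f,g$ as above. Here
\begin{equation}
\begin{array}{lll}
M_\infty=\langle g\rangle\int f,\quad&
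\kappa\phi=\rho/(2\sqrt{1-r})&\text{if }\lambda>0,\\[2pt]
M_\infty=0,&\kappa\phi=\sqrt2\,\rho/\sigma&\text{if }\lambda=0,\\[2pt]
M_\infty=0,&
\kappa=2\sqrt{1-r}\,\big/\big(r\lim_n\E[t_ne^{-S_n}]\big)\quad&
\text{if }\lambda<0.
\end{array}
\label{kappa}
\end{equation}
\end{theorem}

The proof occupies Apps.~\ref{app:ren} to \ref{app:main}. Its idea is the
following. One step of the map turns the uniform density on $(0,t]$ into a
mixture of two uniform densities, one of them on $(0,1]$. This gives an exact
renewal equation without a Markov partition. Whenever the interval wraps
around, at least half of its mass renews, so the memory of earlier reinjections
is summable. The Wiener--Hopf factorisation of the walk $S_n$ then isolates one
explicit singular factor, which produces $G_k$.

At $\lambda=0$ we have $G_k=(\pi k)^{-1/2}$. If $x_0$ has a probability density
of bounded variation, summing Eq.~\eqref{relax} shows that the mean of the
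Birkhoff sum $\sum_{k<n}x_k$ equals
\begin{equation}
\langle x\rangle\sqrt{\frac{8n}{\pi\sigma^2}}+O(\ln n).
\end{equation}
Sublinear growth of this sum was used in Ref.~\cite{Yan24} as a numerical
indicator of weak ergodicity breaking. At the transition its exponent is
therefore $1/2$, for every choice of slopes.

\section{Position autocorrelation function}\label{sec:acf}

\subsection{Universal decay near the transition}

Taking $f=x\phi$ and $g=x$ in Theorem~\ref{th:relax} makes the constants that
depend on the map cancel (App.~\ref{app:main}). Let
$\Gamma(-\frac12,y)=\int_y^\infty u^{-3/2}e^{-u}du$ be the incomplete gamma
function.

\begin{theorem}\label{th:univ}
Assume Eq.~\eqref{ass}. For $0<\lambda\le\delta$ and all $k\ge1$,
\begin{equation}
\frac{\langle x_kx_0\rangle-\langle x\rangle^2}{\langle x\rangle^2}
=\frac{\Gamma(-\frac12,\gamma k)}{4\sqrt\pi}
\Big[1+O\big(k^{-1/2}+\lambda\big)\Big].
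\label{univ}
\end{equation}
For $\lambda=0$,
\begin{equation}
\langle x_kx_0\rangle=\langle x\rangle^2\sqrt{\frac{2}{\pi\sigma^2k}}\,
\Big[1+O\big(k^{-1/2}\big)\Big].
\label{crit}
\end{equation}
The number $\delta$ and the implied constants depend only on $B$.
\end{theorem}

No relation between $k$ and $\lambda$ is assumed. The leading term of
Eq.~\eqref{univ} behaves like
\begin{equation}
\frac{1}{\sqrt{4\pi\gamma k}}\quad(\gamma k\ll1),\qquad\qquad
\frac{e^{-\gamma k}}{4\sqrt\pi\,(\gamma k)^{3/2}}\quad(\gamma k\gg1).
\end{equation}
So the anomalous transients reported in Ref.~\cite{Yan24} have exponent $1/2$
and last for a time $1/\gamma$. For two slopes this time is asymptotic to
$2p_c(1-p_c)/(p-p_c)^2$. For each fixed small $\lambda>0$, the covariance at
large $k$ lies between two positive multiples of $k^{-3/2}r^k$. Hence $\gamma$
is the exact exponential decay rate.

Theorem~\ref{th:relax} also shows that $\langle x\rangle$ and
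$\langle x^2\rangle$ are of exact order $\lambda$. Since
$\int_0^\infty\Gamma(-\frac12,y)\,dy=\sqrt\pi$, summing Eq.~\eqref{univ} gives
the Green--Kubo diffusion coefficient of the centred Birkhoff sum,
\begin{equation}
\frac12\sum_{k\in\mathbb{Z}}
\big(\langle x_{|k|}x_0\rangle-\langle x\rangle^2\big)
\sim\frac{\langle x\rangle^2}{4\gamma}\qquad(\lambda\to0^+).
\end{equation}
It stays between two positive constants, although the correlation time
diverges.

\subsection{Exact analytical results for all times}

Now let $s_1=1/s_2=s$ with an integer $s\ge2$, so that $p_c=1/2$ and
$r=2\sqrt{pq}$. Put $\mu_1=p/s+qs$, $\mu_2=ps+q/s$ and
\begin{equation}
\Omega(u)=\frac{(s-1)^2}{8\pi(\mu_2-u)^2}
\left[\frac1{1-u}+\frac{(s+1)^2}{3s(\mu_1-u)}\right].
\end{equation}

\begin{theorem}\label{th:exact}
For $1/2<p\le1$ and all $k\ge0$,
\begin{equation}
\langle x_kx_0\rangle-\langle x\rangle^2
=\frac{\max(p-s^2q,0)}{12(2p-1)}\,\mu_1^k
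+(2p-1)\int_{-r}^{r}u^k\sqrt{r^2-u^2}\;\Omega(u)\,du.
\label{exact}
\end{equation}
For $p=1/2$ and all $k\ge0$,
\begin{equation}
\langle x_kx_0\rangle=\frac{\ln s}{2}\int_{-1}^{1}u^k\sqrt{1-u^2}\;\Omega(u)\,du.
\label{exactc}
\end{equation}
\end{theorem}

The proof is in App.~\ref{app:exact}. For the Pelikan map at the transition,
Eq.~\eqref{exactc} becomes
\begin{equation}
\frac{\langle x_kx_0\rangle}{\langle x^2\rangle}
=\frac{9}{4\pi}\int_{-1}^1u^k\sqrt{\frac{1+u}{1-u}}\,
\frac{11-10u}{(5-4u)^3}\,du
=\frac94\sqrt{\frac2{\pi k}}+O(k^{-3/2}).
\end{equation}
The first values are $1,\frac{53}{64},\frac{193}{256},\frac{11}{16}$. This is
also the limit, as $p\to1/2^+$, of the normalised correlation function of
Ref.~\cite{Yan24}, and it answers the question posed there.

We have $\mu_1\ge r$, with equality only at $p_*=s^2/(s^2+1)$. For
$1/2<p<p_*$ the first term of Eq.~\eqref{exact} is absent, and $\Omega$ is
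smooth, positive and increasing on $[-r,r]$. Laplace's method at the two
endpoints gives
\begin{equation}
\langle x_kx_0\rangle-\langle x\rangle^2
=(2p-1)\sqrt{\frac\pi2}\,\frac{r^{k+2}}{k^{3/2}}
\Big[\Omega(r)+(-1)^k\Omega(-r)+O(1/k)\Big]
\label{weak}
\end{equation}
at fixed $p$. At $p=p_*$ the function $\Omega$ has a simple pole at $u=r$,
which changes $k^{-3/2}$ into $k^{-1/2}$. For $p>p_*$ the pure exponential
$\mu_1^k$ dominates. Table~\ref{tab} summarises the case $s=2$.

Yan et al.\ wondered whether the decay is affected at $p=2/3$, where the
density becomes unbounded. Equation~\eqref{weak} shows that the type of decay
does not change there. It changes at $p_*$, which is the value at which they
found the coarse-grained density to turn from concave to convex.

\begin{table}[h]
\begin{tabular}{|c|c|}
\hline
parameter & leading term as $k\to\infty$\\
\hline\hline
$\frac45<p\le1$ & $\frac{5p-4}{12(2p-1)}\left(\frac{4-3p}{2}\right)^k$\\[4pt]
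\hline
$p=\frac45$ & $\frac19\sqrt{2/(\pi k)}\,\left(\frac45\right)^k$\\[4pt]
\hline
$\frac12<p<\frac45$ & $k^{-3/2}(2\sqrt{pq})^k$ times the positive amplitude
of Eq.~\eqref{weak}\\[4pt]
\hline
$p=\frac12$ & $(\ln2)\sqrt{2/(\pi k)}$\\[4pt]
\hline
\end{tabular}
\caption{Decay of $\langle x_kx_0\rangle-\langle x\rangle^2$ for the Pelikan
map. The last row refers to $\langle x_kx_0\rangle$ under the infinite
invariant density.}
\label{tab}
\end{table}

\section{Conclusion and outlook}\label{sec:out}

Near zero Lyapunov exponent, the correlations of the random maps \eqref{map}
follow one law, whatever the number and the arithmetic nature of the slopes.
This law fixes the critical exponent, the crossover function and the
exponential rate. For the Pelikan map the autocorrelation function is now known
exactly for all $p\ge1/2$.

Several questions remain. For general slopes and $\lambda>\delta$ we have
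proved exponential decay but have not determined its rate, which may be set by
complex zeros of the denominator in Eq.~\eqref{gf} below. We do not claim that
the error in Eq.~\eqref{univ} is optimal. Finally, the proof uses that the
branches are linear and the slopes independent. Nonlinear maps and chaotic
driving would require a substitute for the exact Wiener--Hopf factorisation.

\appendix

\section{Derivation of the renewal equation}\label{app:ren}

For bounded $g$ let $Pg(x)=\E g(ax\bmod1)$ and $\bar g(t)=t^{-1}\int_0^tg$.
Write $t'=at\bmod1$. The substitution $u=ax$ gives
\[
\int_0^tg(ax\bmod1)\,dx=\frac1a\Big[m(at)\int_0^1g+\int_0^{t'}g\Big],
\]
which is the identity behind the formulas of Refs.~\cite{Par60,Suz23}. Hence
\begin{equation}
\overline{Pg}=\K\bar g+\bar g(1)\,b,\qquad
\K\psi(t)=\E\Big[\frac{t'}{at}\,\psi(t')\Big],\qquad
b(t)=1-\K1(t)=\E\frac{m(at)}{at}.
\label{step}
\end{equation}
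The operator $\K$ is positive and $\K1\le1$. If $t_n$ denotes the orbit of
$t_0=t$, then $t\,\K^n\psi(t)=\E[e^{-S_n}t_n\psi(t_n)]$. In particular, for
$g\ge0$,
\begin{equation}
\int g\phi=\sum_{n\ge0}\K^n\bar g(1).
\label{phiK}
\end{equation}
For $|z|<1$ define
\begin{equation}
R=\sum_{n\ge0}z^n\K^n,\qquad F(z,t)=zRb(t)=1-(1-z)R1(t).
\label{F}
\end{equation}
By Eq.~\eqref{step}, the function $\Psi=\sum_kz^k\overline{P^kg}$ satisfies
$\Psi(t)=R\bar g(t)+F(z,t)\Psi(1)$. Setting $t=1$ determines $\Psi(1)$. By
Fubini's theorem, $M_k=\int\overline{P^kg}(t)\,t\,\nu(dt)$ and
$\int f=\int t\,\nu(dt)$. Therefore
\begin{equation}
\sum_{k\ge0}M_kz^k=\int R\bar g(t)\,t\,\nu(dt)
+\frac{R\bar g(1)}{1-F(z,1)}\int F(z,t)\,t\,\nu(dt).
\label{gf}
\end{equation}

Write $F(z,1)=\sum_{n\ge1}b_nz^n$. Then $b_n\ge0$ and
$b_1+\dots+b_n=1-\K^n1(1)\le1$. Since $m(u)\ge u/2$ for $u>1$, we have
$b_1\ge\Pp(a>1)/2$. Taking real parts gives
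\begin{equation}
|1-F(z,1)|\ge b_1(1-\operatorname{Re}z)\ge\tfrac14\,\Pp(a>1)\,|1-z|^2,
\qquad|z|\le1.
\label{aper}
\end{equation}

\begin{proof}[Proof of invariance and of Proposition~\ref{pr:den}(i)]
The sequence $t_ne^{-S_n}$ is non-increasing, so it is at most
$\min_{0\le j\le n}e^{-S_j}$. For $\lambda\ge0$ we have $\sup_jS_j=\infty$
almost surely. Hence $\K^n1(1)\to0$ and $\sum b_n=1$. Equations~\eqref{step}
and \eqref{phiK} now give, for $g\ge0$,
\[
\int(Pg)\,\phi=\sum_{n\ge1}\K^n\bar g(1)+\bar g(1)\sum_{n\ge1}b_n=\int g\phi.
\]

If $\lambda>0$, choose $\alpha\in(0,1]$ with $\E a^{-\alpha}<1$. Then
$t\,\K^n1(t)\le\E\min(1,e^{-S_n})\le(\E a^{-\alpha})^n$. So $Q<\infty$, and for
finite $\nu$ all series on the right of Eq.~\eqref{gf} converge in a disc of
radius larger than one. By Eq.~\eqref{aper}, the denominator $(1-z)R1(1)$
vanishes in the closed unit disc only at $z=1$. There $R1(1)=Q$ and
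$F(1,t)=1$. Subtracting $Q^{-1}\int f\int g\phi/(1-z)$ from Eq.~\eqref{gf}
thus leaves a function analytic in a disc of radius larger than one.
\end{proof}

\section{Derivation of the estimates for power series}\label{app:ser}

In Apps.~\ref{app:ser} to \ref{app:main} we assume $|\lambda|\le\delta$. The
positive constants $c,C$, and those implied by $O$ and $\asymp$, depend only on
$B$ and $\eta$. They remain valid when $\delta$ is decreased, which we do
finitely many times.

The convex function $\ell(\alpha)=\ln\E a^{-\alpha}$ satisfies
$\ell'(0)=-\lambda$, $\ell''(0)=\sigma^2$ and $|\ell'''|\le8B^3$. For small
$\delta$, Taylor's formula shows that it has its minimum at a point $\theta$
with
\begin{equation}
\theta=\lambda/\sigma^2+O(\lambda^2),\qquad
\tilde\sigma^2:=\ell''(\theta)=\sigma^2+O(|\lambda|),\qquad
\gamma=\tfrac12\theta^2\tilde\sigma^2+O(|\theta|^3).
\label{theta}
\end{equation}
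In particular $\gamma\asymp\lambda^2$.

For a power series $u(z)=\sum u_nz^n$ put
\[
\|u\|=\sup_n\,(n+1)^{3/2}r^{-n}|u_n|,\qquad
|u|_1=\sum_nr^{-n}|u_n|\le3\|u\|.
\]
We call $u$ \emph{regular} if $\|u\|\le C$. The use of such algebras follows
operator renewal theory \cite{Sar02,Gou04}. The next lemma contains a
quantitative Wiener lemma of a known kind \cite{Nik99}. We prove it because we
need uniform constants.

\begin{lemma}\label{le:alg}
Products and exponentials of regular series are regular. A regular $u$
satisfies $|u(z)-u(z')|\le C|z-z'|^{1/2}$ on the disc $|z|\le1/r$. If also
$|u|\ge c$ on that disc, then $1/u$ is regular.
\end{lemma}

\begin{proof}
After rescaling $z$ we may take $r=1$. If $n_1+\dots+n_m=n$, then
$n_i+1\ge(n+1)/m$ for some $i$. This gives $\|uv\|\le C\|u\|\|v\|$ and
\begin{equation}
\|u^m\|\le m^{5/2}\|u\|\,|u|_1^{m-1},
\label{power}
\end{equation}
which prove the first claim. The second follows from
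$|z^n-z'^n|\le\min(2,n|z-z'|)$.

Let $T$ be the Taylor polynomial of $u$ of degree $D\ge2$. Then
$|u-T|_1\le CD^{-1/2}$, so $|T|\ge c/2$ on the disc for large $D$. By
Parseval's identity on the unit circle, $\|T'\|_{L^2}^2\le C\ln D$. By the
Cauchy--Schwarz inequality,
\[
|1/T|_1\le|1/T(0)|+C\|T'/T^2\|_{L^2}\le C\sqrt{\ln D}.
\]
We can therefore fix $D$, depending only on the constants, so that
$v=(T-u)/T$ has $|v|_1\le1/2$. For this $D$ we have $|(1/T)''|\le C$ on the
disc, so the coefficients of $1/T$ are $O(n^{-2})$. Thus $1/T$ and $v$ are
regular. By Eq.~\eqref{power}, so is $1/u=T^{-1}\sum_mv^m$.
\end{proof}

The singular factor in our problem will be
\begin{equation}
H(z)=\frac{\sqrt{1-rz}+\omega}{1-z}=\frac{r}{\sqrt{1-rz}-\omega},\qquad
\omega=\operatorname{sgn}(\lambda)\sqrt{1-r}.
\end{equation}
Put $H_\infty=|\omega|+\omega$.

\begin{lemma}\label{le:tr}
If $u$ and $d$ are regular, then for $k\ge1$ the coefficient of $z^k$ in
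$u+Hd$ equals $H_\infty d(1)+G_k[d(1)+O(\varepsilon_k)]$.
\end{lemma}

\begin{proof}
Write $\sqrt{1-y}=1-\sum_{j\ge1}\zeta_jy^j$. The $\zeta_j$ are positive, with
$\zeta_j=(2\sqrt\pi)^{-1}j^{-3/2}(1+O(1/j))$ and
$\zeta_j/\zeta_{j+1}=1+3/(2j-1)$. The $k$th coefficient of $H$ is
$H_\infty+h_k$, where $h_k=\sum_{j>k}\zeta_jr^j$. Comparing the sum with the
integral gives $h_k=G_k(1+O(1/k+\gamma))$ for $k\ge1$.

Put $\hat h_k=r^{-k}h_k=\sum_{i\ge1}\zeta_{k+i}r^i$ and
$L_k=\min(k+1,1/\gamma)$, so that $L_k^{-1/2}\le C\varepsilon_k$. The
properties of $\zeta_j$ give
\begin{equation}
\hat h_k\asymp\frac{L_k}{(k+1)^{3/2}},\qquad
\sum_{i\le k}\hat h_i\le CL_k^{1/2},\qquad
\hat h_{k-j}=\hat h_k\big(1+O(j/k)\big)\quad(0\le j\le k/2).
\label{hk}
\end{equation}
In particular $|u_k|\le Ch_k/L_k$. With $\hat d_j=r^{-j}d_j$, the $k$th
coefficient of $Hd$ is
\[
H_\infty d(1)-H_\infty\sum_{j>k}d_j+r^k\sum_{j\le k}\hat d_j\hat h_{k-j}.
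\]
The middle term is $O(|\lambda|h_k)$. In the last sum, by Eq.~\eqref{hk}, the
terms with $j>k/2$ contribute
$O(k^{-3/2}L_k^{1/2})=O(\varepsilon_k\hat h_k)$. Those with $j\le k/2$
contribute $\hat h_k[d(1/r)+O(k^{-1/2})]$. Finally
$d(1/r)=d(1)+O(|\lambda|)$ by Lemma~\ref{le:alg}.
\end{proof}

\section{Derivation of the random walk estimates}\label{app:rw}

Define measures on $[0,\infty)$ by
\begin{align*}
U_z^+(du)&=\sum_{n\ge0}z^n\,\Pp(S_1,\dots,S_n>0,\ S_n\in du),\\
U_z^-(du)&=\sum_{n\ge0}z^n\,\Pp(S_1,\dots,S_n\le0,\ -S_n\in du),
\end{align*}
and let $\Lambda_\pm(z,\alpha)=\int_{[0,\infty)}e^{-\alpha u}U_z^\pm(du)$. We
use two classical facts (Ref.~\cite{Fel71}, Chaps.~XII and XVIII). The first is
the Spitzer--Baxter identity: for $|z|<1$ and $\alpha\ge0$,
\begin{equation}
\Lambda_+=\exp\sum_{n\ge1}\frac{z^n}n\E[e^{-\alpha S_n};S_n>0],\qquad
\Lambda_-=\exp\sum_{n\ge1}\frac{z^n}n\E[e^{\alpha S_n};S_n\le0].
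\label{SB}
\end{equation}
In particular $\Lambda_+(z,0)\Lambda_-(z,0)=1/(1-z)$. The second is Spitzer's
formula for $\lambda=0$. If $\tau_-$ is the first $n\ge1$ with $S_n\le0$, then
\begin{equation}
\E|S_{\tau_-}|=\frac\sigma{\sqrt2}\exp\sum_{n\ge1}
\frac{\Pp(S_n>0)-\frac12}{n}.
\label{Sp}
\end{equation}

\begin{lemma}\label{le:rw}
The series $\Lambda_\pm(\cdot,\eta)$ are regular. Moreover
$\Lambda_+(z,0)=H(z)W(z)$, where $W$ and $1/W$ are regular and $W(1)>0$. If
$\lambda=0$, then $\Lambda_-(1,\alpha)\sim\sqrt2/(\sigma W(1)\alpha)$ as
$\alpha\to0^+$.
\end{lemma}

\begin{proof}
Let $\tilde\E$ refer to slopes whose distribution is reweighted by
$a^{-\theta}/r$. Under it $\ln a$ has mean zero and variance $\tilde\sigma^2$,
and
\begin{equation}
\E[\,\cdot\,]=r^n\,\tilde\E[e^{\theta S_n}\,\cdot\,]
\label{tilt}
\end{equation}
on functions of $a_1,\dots,a_n$. By the Berry--Esseen theorem, for any function
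$\psi$ of total variation at most $2$, $\tilde\E\psi(S_n)$ differs by
$O(n^{-1/2})$ from the same average over a centred Gaussian of variance
$n\tilde\sigma^2$. For $|\theta|\le\eta/2$ this gives
\[
\E e^{-\eta|S_n|}\le r^n\,\tilde\E e^{-\eta|S_n|/2}\le Cr^nn^{-1/2}.
\]
The first claim follows from Eq.~\eqref{SB} and Lemma~\ref{le:alg}.

Next, write $(1-y)^{-1/2}=\sum_je_jy^j$, where
$e_j=(\pi j)^{-1/2}(1+O(1/j))$. Since
\[
\frac{zH'(z)}{H(z)}=\frac{z}{2(1-z)}\Big(1+\frac{\omega}{\sqrt{1-rz}}\Big),
\]
we have $\ln H=\ln(1+\omega)+\sum_{n\ge1}\pi_nz^n/n$ with
$\pi_n=\frac12+\frac\omega2\sum_{j<n}e_jr^j$. By Eq.~\eqref{SB} and
Lemma~\ref{le:alg}, the claims on $W$ follow once we show
\begin{equation}
\Pp(S_n>0)-\pi_n=O(r^nn^{-1/2}).
\label{cmp}
\end{equation}

For $\lambda=0$ this is the Berry--Esseen theorem. For $\lambda>0$, let
$\mathcal E(y)=\frac12e^{y^2}\operatorname{erfc}y$. For $y\ge0$ it satisfies
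$\mathcal E(y)\le C/(1+y)$ and $|\mathcal E'(y)|\le C/(1+y^2)$. Comparing a sum
with an integral gives
\[
1-\pi_n=\frac{|\omega|}2\sum_{j\ge n}e_jr^j
=r^n\mathcal E(\sqrt{\gamma n})\big(1+O(1/n+\gamma)\big)
=r^n\big[\mathcal E(\sqrt{\gamma n})+O(n^{-1/2})\big].
\]
Equation~\eqref{tilt} and the Berry--Esseen theorem give
\[
\Pp(S_n\le0)=r^n\,\tilde\E[e^{\theta S_n};S_n\le0]
=r^n\big[\mathcal E\big(|\theta|\tilde\sigma\sqrt{n/2}\big)+O(n^{-1/2})\big].
\]
By Eq.~\eqref{theta}, $|\theta|\tilde\sigma/\sqrt2=\sqrt\gamma+O(\gamma)$. So
the two values of $\mathcal E$ differ by at most
$C\gamma\sqrt n/(1+\gamma n)\le Cn^{-1/2}$, which proves Eq.~\eqref{cmp}. For
$\lambda<0$ the same two estimates hold for $\pi_n$ and $\Pp(S_n>0)$,
respectively.

Finally let $\lambda=0$. By time reversal, $U_1^-$ is the renewal measure of
$|S_{\tau_-}|$, so
$\Lambda_-(1,\alpha)=1/(1-\E e^{-\alpha|S_{\tau_-}|})$. Equation~\eqref{Sp}
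says that $\E|S_{\tau_-}|=\sigma W(1)/\sqrt2$, and the last claim follows.
\end{proof}

\section{Derivation of the relaxation law}\label{app:main}

Let $\psi_\alpha(t)=t^\alpha$. The following lemma controls the reinjections.
Inequalities between power series are meant coefficient by coefficient.

\begin{lemma}\label{le:V}
For $\alpha\ge0$ we have $R\psi_\alpha(t)=\Lambda_-(z,\alpha)V_\alpha(z,t)$,
where $V_\alpha$ has non-negative coefficients that increase to those of $V_0$
as $\alpha$ decreases to $0$. Moreover $V_0(0,t)=1$ and
$\|V_0(\cdot,t)\|\le Ct^{-\eta}$.
\end{lemma}

\begin{proof}
Split $\K=\K_0+\K_1$ according to whether $at\le1$ or $at>1$. Put
$N=\sum_nz^n\K_0^n$ and $J=zN\K_1=\sum_{n\ge1}z^nJ_n$. Then
$R=\sum_{m\ge0}J^mN$.

Let $y=-\ln t$. We have
$\K_0^n\psi(t)=\E[\psi(te^{S_n});\max_{0\le j\le n}S_j\le y]$. Cut the walk at
the first time it attains its maximum, and reverse the order of the steps
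before that time. This gives
\[
N\psi(t)=\int_{[0,y]}U_z^+(du)\int_{[0,\infty)}U_z^-(du')\,\psi(te^{u-u'}).
\]
Thus $N\psi_\alpha=\Lambda_-(z,\alpha)X_\alpha$, where
\begin{equation}
X_\alpha(z,t)=\int_{[0,y]}(te^u)^\alpha\,U_z^+(du),\qquad
0\le X_\alpha\le X_0\le t^{-\eta}\Lambda_+(z,\eta).
\label{X}
\end{equation}
Set $V_\alpha=\sum_mJ^mX_\alpha$. All claims except the norm bound are then
immediate.

If $at>1$, then $at\ge1+t'$, and so
$(t')^{1-\eta}/(at)\le\sqrt{t'}/(1+t')\le1/2$. Hence
$\K_1\psi_{-\eta}\le\chi/2$, where $\chi(t)=\Pp(at>1)\le e^{B\eta}t^\eta$. If
$\tau$ is the first time that $S_n>y$, this yields
\[
J_n\psi_{-\eta}(t)\le\tfrac12\K_0^{n-1}\chi(t)=\tfrac12\Pp(\tau=n).
\]
By Eq.~\eqref{tilt},
$\sum_nr^{-n}\Pp(\tau=n)=\tilde\E e^{\theta S_\tau}\le e^{|\theta|(y+B)}$,
which is at most $\frac32t^{-\eta}$ for small $\delta$. By Eq.~\eqref{X}, we
also have $N\chi\le Ct^{-\eta}\Lambda_+(z,\eta)\Lambda_-(z,\eta)$. Together
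with Lemma~\ref{le:rw}, these facts give
\begin{equation}
\sum_{n\ge1}r^{-n}J_n\psi_{-\eta}\le\tfrac34\psi_{-\eta},\qquad
r^{-n}J_n\psi_{-\eta}\le Cn^{-3/2}\psi_{-\eta}.
\label{J}
\end{equation}

Let $v_n$ be the supremum over $t$ of $t^\eta r^{-n}$ times the $n$th
coefficient of $V_0(z,t)$. Take the $n$th coefficient of $V_0=X_0+JV_0$. The
operators $J_j$ are positive, so we can use the first bound of Eq.~\eqref{J}
for $j\le n/10$ and the second for $j>n/10$. With $\Sigma_n=1+\sum_{i<n}v_i$
this gives
\[
v_n\le C(n+1)^{-3/2}\,\Sigma_n+\tfrac34\max_{0.9n\le i<n}v_i,
\]
where an empty maximum is zero. By induction all $v_n$ are finite. Since
$\frac34(0.9)^{-3/2}<0.9$, the numbers $v_n^*=\max_{i\le n}(i+1)^{3/2}v_i$
satisfy $v_n^*\le C\Sigma_n+0.9v_n^*$. Hence $v_n^*\le10C\Sigma_n$ and
\[
\Sigma_{n+1}\le\Sigma_n\big(1+10C(n+1)^{-3/2}\big).
\]
The infinite product of these factors converges. So $\Sigma_n$, and with it
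$v_n^*$, is bounded by a constant.
\end{proof}

By positivity of $\K$, Lemmas~\ref{le:rw} and \ref{le:V} imply that
\begin{equation}
\|R\psi(t)\|\le Ct^{-\eta}\qquad\text{whenever }|\psi|\le\psi_\eta.
\label{Rb}
\end{equation}
This applies to $\bar g$ and, up to a constant, to $b\le\chi$. With
Eq.~\eqref{phiK} it gives $\int x^\eta\phi\le C$. The case $\alpha=0$ of
Lemma~\ref{le:V}, combined with Eqs.~\eqref{F} and \eqref{SB}, gives the
factorisation
\begin{equation}
1-F(z,t)=\frac{V_0(z,t)}{H(z)W(z)}.
\label{fact}
\end{equation}

\begin{lemma}\label{le:inv}
Let $V(z)=V_0(z,1)$. For small $\delta$, the series $1/V$ is regular.
\end{lemma}

\begin{proof}
We have
$B\,\Pp(a>1)\ge\frac12(\E|\ln a|+\lambda)\ge\frac12(\sigma^2/B+\lambda)\ge c$.
On the unit disc $|H|\ge r/3$ and $|W|\ge c$. So Eqs.~\eqref{aper} and
\eqref{fact} give $|V(z)|\ge c|1-z|^2$ there. Also $V(1)\ge1$, so the H\"older
bound of Lemma~\ref{le:alg} gives $|V|\ge1/2$ within a fixed distance of $z=1$.
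Hence $|V|\ge c$ for $|z|\le1$. The H\"older bound then gives
$|V|\ge c-C|\lambda|\ge c/2$ for $|z|\le1/r$, and Lemma~\ref{le:alg} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:relax} and of
Proposition~\ref{pr:den}(ii)]
We may assume $\|f\|_\eta=1$. By Eqs.~\eqref{gf} and \eqref{fact},
$\sum M_kz^k=u+Hd$ with
\[
u=\int R\bar g(t)\,t\,\nu(dt),\qquad
d=\frac{W}{V}\,R\bar g(1)\int F(z,t)\,t\,\nu(dt).
\]
Both series are regular, by Eq.~\eqref{Rb} and Lemmas~\ref{le:alg},
\ref{le:rw} and \ref{le:inv}. Put $\kappa=W(1)/V(1)$, so that $\kappa\asymp1$.

As $z\to1^-$ we have $1/H(z)\to(|\omega|-\omega)/r$. By Eq.~\eqref{fact},
$F(1,t)=1$ for $\lambda\ge0$, and $F(1,t)=1+O(|\lambda|t^{-\eta})$ for
$\lambda<0$. Hence $d(1)=\kappa\int f\int g\phi$, exactly in the first case and
up to $O(|\lambda|)$ in the second. Lemma~\ref{le:tr} now gives
Eq.~\eqref{relax} with $M_\infty=H_\infty d(1)$, which vanishes for
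$\lambda\le0$.

It remains to prove Eq.~\eqref{kappa}. For $\lambda>0$, Eqs.~\eqref{phiK},
\eqref{F} and \eqref{fact} give
\[
Q=\lim_{z\to1^-}\frac{V}{(1-z)HW}=\frac1{2\kappa\sqrt{1-r}},
\]
which is the first line. For $\lambda<0$, Eq.~\eqref{fact} gives
$\lim_n\E[t_ne^{-S_n}]=1-F(1,1)=2\sqrt{1-r}/(r\kappa)$, which is the third. For
$\lambda=0$, Lemmas~\ref{le:rw} and \ref{le:V} and monotone convergence give
\[
(1+\alpha)\int x^\alpha\phi=\Lambda_-(1,\alpha)V_\alpha(1,1)
\sim\frac{\sqrt2}{\sigma\kappa\alpha}\qquad(\alpha\to0^+).
\]
The integral is the Laplace transform of a positive measure in the variable
$-\ln x$. Karamata's Tauberian theorem (Ref.~\cite{Fel71}, Sec.~XIII.5) yields
Proposition~\ref{pr:den}(ii) with $Q=\sqrt2/(\sigma\kappa)$. This is the second
line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:univ}]
Take $\eta=1/2$, $g=x$ and $f=x\phi$. By Eq.~\eqref{phi},
$\phi(x)=\nu_0([x,1])$ for a positive measure $\nu_0$. Then $f$ corresponds to
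$\nu(dt)=t\,\nu_0(dt)-\phi(t)\,dt$, and
\[
\|f\|_{1/2}\le\int t^{3/2}\nu_0(dt)+\int x^{1/2}\phi
=\frac52\int x^{1/2}\phi\le C.
\]
Since $\int x\phi\ge1/2$, the error in Eq.~\eqref{relax} is a relative error
$O(\varepsilon_k)$. Dividing by $Q$ gives
\[
\langle x_kx_0\rangle-M_\infty/Q
=\kappa Q\,G_k\langle x\rangle^2\,[1+O(\varepsilon_k)].
\]
For $\lambda>0$ we have $M_\infty/Q=\langle x\rangle^2$,
$\kappa Q=(1+O(\gamma))/(2\sqrt\gamma)$ and
$G_k=\sqrt\gamma\,\Gamma(-\frac12,\gamma k)/(2\sqrt\pi)$. For $\lambda=0$ we
have $M_\infty=0$, $\kappa Q=\sqrt2/\sigma$ and $G_k=(\pi k)^{-1/2}$.
\end{proof}

\section{Derivation of the exact autocorrelation function}\label{app:exact}

Let $1/2\le p<1$ and $\beta=q/p$. Here $S_k/\ln s$ is a nearest-neighbour walk.
Let $Y_k$ be its running maximum and $Z_k=Y_k-S_k/\ln s$. An expansion undoes a
preceding contraction, so by induction
\begin{equation}
x_k=s^{-Z_k}\,(s^{Y_k}x_0\bmod1).
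\label{red}
\end{equation}
For $s=2$ this is the representation of Monthus \cite{Mon24}.

Let $w=w(z)$ be the generating function of the time needed to go up one level.
It solves $w=z(p+qw^2)$. Paths that end at their starting level without
exceeding it have generating function $w/(pz)=1+\beta w^2$. Cut a path at its
first visit to the maximum, and afterwards at its last visit to each level
above its endpoint. This gives
\begin{equation}
\sum_kz^k\,\Pp(Y_k=m,Z_k=j)=(1+\beta w^2)\,w^m(\beta w)^j.
\label{joint}
\end{equation}
We have $t_n=s^{-Z_n}$, $e^{-S_n}=s^{Z_n-Y_n}$ and $w(1)=1$. So
Eqs.~\eqref{phi} and \eqref{joint} show that $\phi$ is proportional to
\[
\rho^*=\sum_{j\ge0}(\beta s)^j\,\mathbf 1_{(0,s^{-j}]}.
\]
Normalising, $\rho=(1-\beta)\rho^*$ for $p>1/2$, which for $s=2$ is Pelikan's
density, and $\rho=(\ln s)\rho^*$ for $p=1/2$.

Let $C_k=\int\rho^*(x_0)\,x_0\,\E x_k\,dx_0$ and
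$I_m=\int\rho^*(x)\,x\,(s^mx\bmod1)\,dx$. Direct integration gives
\[
s^j\int_0^{s^{-j}}x\,(s^mx\bmod1)\,dx=
\begin{cases}s^{-j}/4+s^{-m}/12,&j<m,\\ s^{m-2j}/3,&j\ge m.\end{cases}
\]
Summing geometric series,
\[
\sum_mI_mw^m=\frac{A(w)}{1-\beta w/s},\qquad
A(w)=\frac{w}{4(1-w)}+\frac{w}{12(s-w)}+\frac{s^2}{3(s^2-\beta)}.
\]
By Eq.~\eqref{red}, $C_k=\E[s^{-Z_k}I_{Y_k}]$. Equation~\eqref{joint} then
gives $\sum C_kz^k=(1+\beta w^2)A(w)/(1-\beta w/s)^2$. Substituting
$z=w/(p+qw^2)$ in Cauchy's formula, we obtain
\begin{equation}
C_k=\frac1{2\pi i}\oint\Big(\frac pw+qw\Big)^k
\frac{(1-\beta w^2)A(w)}{(1-\beta w/s)^2}\,\frac{dw}{w}
\label{cont}
\end{equation}
over a small circle around the origin. For $s=2$ and $k=1,2,3$, evaluating the
residue reproduces the three formulas of Ref.~\cite{Yan24}. For example,
$(1-\beta)C_1=(2p-1)(3p+25)/[24(5p-1)]$.

Now let $p\ne1/2,p_*$, and enlarge the circle to $|w|=\beta^{-1/2}$. The pole
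at $w=s/\beta$ is never crossed. The pole at $w=1$ is always crossed, and
contributes $(1-\beta)^2/[4(1-\beta/s)^2]=\langle x\rangle^2$ to
$\langle x_kx_0\rangle=(1-\beta)C_k$. The pole at $w=s$ is crossed exactly when
$p>p_*$. It then contributes $(1-s^2\beta)\mu_1^k/[12(1-\beta)]$, which is the
first term of Eq.~\eqref{exact}.

On the new circle put $w=\beta^{-1/2}e^{i\varphi}$ and
$u=p/w+qw=r\cos\varphi$. There $1-\beta w^2=-2i\sqrt\beta\,w\sin\varphi$, so
the circle contributes to $C_k$ the amount
\begin{equation}
\frac{2\sqrt\beta}{\pi}\int_0^\pi u^k\sin\varphi\;
\operatorname{Im}\frac{wA(w)}{(1-\beta w/s)^2}\,d\varphi.
\label{circ}
\end{equation}
With $(y_0,y_1,y_2)=(1,1/s,\beta/s)$, partial fractions give
\[
\frac{A(w)}{1-\beta w/s}=\sum_{i=0}^2\frac{\alpha_i}{1-y_iw},\qquad
\alpha_0=\frac{s}{4(s-\beta)},\quad\alpha_1=\frac1{12(1-\beta)},\quad
\alpha_2=A(0)-\alpha_0-\alpha_1.
\]
Put $\mu_0=1$. On the circle we have $|1-y_iw|^2=y_i(\mu_i-u)/q$ and
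\[
\operatorname{Im}\frac{w}{(1-y_2w)(1-y_iw)}
=\frac{(1-y_i/s)\operatorname{Im}w}{|1-y_2w|^2\,|1-y_iw|^2}.
\]
The numbers $n_i=q\alpha_i(1/y_i-1/s)$ satisfy
\[
n_0+n_1+n_2=0,\qquad n_0(\mu_2-1)=\frac{pq(s-1)^2}{4s},\qquad
n_1(\mu_2-\mu_1)=\frac{pq(s^2-1)^2}{12s^2}.
\]
Therefore
\[
\operatorname{Im}\frac{wA(w)}{(1-\beta w/s)^2}
=\frac{sp\operatorname{Im}w}{\mu_2-u}\sum_{i=0}^2\frac{n_i}{\mu_i-u}
=2\pi p^2q\;\Omega(u)\operatorname{Im}w.
\]
So the expression \eqref{circ} equals
\begin{equation}
p\,r^2\int_0^\pi u^k\sin^2\varphi\;\Omega(u)\,d\varphi
=p\int_{-r}^ru^k\sqrt{r^2-u^2}\;\Omega(u)\,du.
\label{fin}
\end{equation}
Since $(1-\beta)p=2p-1$, this proves Eq.~\eqref{exact} for $p\ne p_*,1$.

The remaining cases follow by continuity. The formula
$C_k=\E[s^{-Z_k}I_{Y_k}]$ shows that $C_k$ is continuous in $p\in[1/2,1]$.
Both $1-u$ and $\mu_1-u$ are at least $r(1-\cos\varphi)$, and
$\mu_2-u\ge(s-1)^2/(2s)$. Hence $r^2\sin^2\varphi\,\Omega(u)$ is bounded
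uniformly in $p$, and dominated convergence applies to Eq.~\eqref{fin}. This
gives Eq.~\eqref{exact} at $p=p_*$ and $p=1$. As $p\to1/2^+$, the contribution
$(1-\beta)/[4(1-\beta/s)^2]$ of the pole $w=1$ to $C_k$ tends to zero, which
gives Eq.~\eqref{exactc}. \hfill$\square$

\end{document}
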